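\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title{Fields interpretable in VC-minimal and dp-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\phi}{\varphi}
\newcommand{\set}[2]{\left\{ #1\ \middle|\ #2\right\}}

\begin{document}

\begin{abstract}
We determine which fields can be interpreted in VC-minimal and in dp-minimal theories. An infinite field interpretable in a VC-minimal theory, or more generally in a convexly orderable, quasi-VC-minimal or dp-small one, is algebraically closed or real closed. A field interpretable in a dp-minimal theory is dp-minimal as a pure field. The main ingredient is a general fact about valuations: in any NIP structure, the value group of an interpretable valued field is in a precise sense one-dimensional, however many coordinates the interpretation uses. The corresponding statements for ordered groups are false.
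\end{abstract}

\maketitle

\section{Introduction}

A minimality condition restricts the definable subsets of one copy of the universe. Much of its value lies in what it implies about structures built from tuples. Thus an infinite field interpretable in a strongly minimal theory is algebraically closed \cite{mac}, and an infinite field definable in an o-minimal structure is algebraically closed or real closed \cite{pil}. VC-minimality, due to Adler \cite{adl}, includes both of these conditions, as well as weak o-minimality and C-minimality. One would like to have the same theorem for it.

The answer is known when the field is the universe itself. Weakly o-minimal and C-minimal fields were treated in \cite{mms} and \cite{hm}. Flenner and Guingona \cite{fg} proved that a quasi-VC-minimal valued field has divisible value group, and Guingona \cite{gui} that a VC-minimal ordered field is real closed. Johnson \cite{j1} then classified the dp-minimal fields and showed that infinite VC-minimal fields are algebraically closed or real closed. By Lemma 4.2 of \cite{fg}, convex orderability passes to \emph{simple} interpretations, those on a quotient of a subset of $M$. It does not pass to interpretations on $M^d$.

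For arbitrary interpretations there are two kinds of earlier result. In algebraically closed valued fields and several other particular classes of valued fields, the interpretable fields are known up to definable isomorphism \cite{hr,hhp}. Those proofs use the geometry of the ambient field. In general, a field interpretable in a dp-minimal theory has finite dp-rank, so Johnson's classification of such fields \cite{j2} applies. But that classification allows every value group of finite dp-rank. It leaves open, for instance, whether a weakly o-minimal theory can interpret $\mathbb{Q}_p$ or $\mathbb{C}((t))$.

We give a complete answer, with no assumption of a topology, a dimension theory, or algebraic structure on the universe.

\begin{thm}\label{main}
Let $K$ be an infinite field interpretable in a structure $\fM$.
\begin{enumerate}
\item If $\Th(\fM)$ is VC-minimal, convexly orderable, quasi-VC-minimal or dp-small, then $K$ is algebraically closed or real closed.
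\item If $\Th(\fM)$ is dp-minimal, then $(K;+,\cdot)$ is dp-minimal.
\end{enumerate}
\end{thm}

Theorem \ref{main} follows from Johnson's classification together with the next theorem, which is independent of that classification.

\begin{thm}\label{mainval}
Let $\Gamma$ be the value group of a valued field interpretable in $\fM$.
\begin{enumerate}
\item If $\fM$ is locally convexly orderable, then $\Gamma$ is divisible.
\item If $\fM$ is NIP, then there are $k<\omega$ and a definable family of partial functions $M\to\Gamma$ such that every finite subset of $\Gamma$ is covered by the images of $k$ of these functions.
\end{enumerate}
\end{thm}

Part (1) extends Theorem 4.6 of \cite{fg} to all interpretations. One might hope to prove it by studying interpretable ordered groups, as is done in \cite{fg} for convexly orderable valued fields. This cannot work: we construct a VC-minimal theory interpreting an ordered abelian group which is not even dp-minimal. The proof has to use the branching of the balls in the field.

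Section \ref{ultrasect} contains the combinatorial argument, which applies to ultrametric spaces in any structure. We apply it to value groups in Section \ref{valsect} and to fields in Section \ref{fieldsect}. The example is in Section \ref{groupsect}. First we recall the conditions named above.

\subsection{Minimality conditions}

Throughout, $\fM$ is an infinite one-sorted structure with universe $M$. Definable sets may use parameters and may lie in imaginary sorts.

A set $\Psi$ of formulas $\psi(x;\bar y)$, with $x$ a single variable, is \emph{directed} if any two of its instances define nested or disjoint sets. A theory is \emph{VC-minimal} if, for some directed $\Psi$, every definable subset of the universe of a model is a boolean combination of instances of $\Psi$. For \emph{quasi-VC-minimality}, $\emptyset$-definable sets may be used as well.

Following \cite{fg}, we call $\fM$ \emph{locally convexly orderable} if for each $\phi(x;\bar y)$ there are a linear order $\unlhd$ on $M$ and $k<\omega$ such that every instance of $\phi$ defines a union of at most $k$ $\unlhd$-convex sets. If one order serves for all $\phi$, then $\fM$ is \emph{convexly orderable} \cite{gl}. Models of quasi-VC-minimal theories, and so of VC-minimal theories, are locally convexly orderable \cite[Corollary 2.6]{fg}.

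A definable set $D$ has \emph{dp-rank at least $n$} if there are formulas $\phi_i(x;\bar y_i)$ for $i<n$ and, in a saturated model, parameters $\bar b_{i,j}$ for $j<\omega$, such that for each $\eta\colon n\to\omega$ some $a\in D$ satisfies $\phi_i(a;\bar b_{i,j})$ exactly when $j=\eta(i)$. The dp-rank of a finite union is the maximum of the ranks, and definable surjections do not raise it. It is also subadditive \cite{kou}. A theory is \emph{dp-minimal} if its universe has dp-rank $1$. It is then NIP, and every interpretable set has finite dp-rank.

A theory is \emph{dp-small} \cite{gui} if the universe admits no pattern as above with $n=2$, even when the first row may consist of arbitrary formulas with parameters instead of instances of one formula. Clearly dp-small theories are dp-minimal.

Locally convexly orderable structures are dp-minimal too. Indeed, two formulas can be coded as one, so $r$ instances of each cut $M$ into $O(r)$ pieces, whereas a pattern with $n=2$ requires $r^2$ pieces.

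\section{Ultrametric spaces}\label{ultrasect}

In this section $\fM$ is arbitrary. We fix a nonempty definable set $S\subseteq M^d$, a definable linear order $\Gamma$ in any sort, and a definable symmetric function
\[
v\colon S\times S\to\Gamma\cup\{\infty\}
\]
satisfying the following:
\begin{itemize}
\item $v(x,x)=\infty$ and $v(x,z)\ge\min\{v(x,y),v(y,z)\}$ for all $x,y,z\in S$;
\item for all $x\in S$ and $\gamma\in\Gamma$ there is $y\in S$ with $v(x,y)=\gamma$.
\end{itemize}
As usual, $v(x,y)<v(y,z)$ implies $v(x,z)=v(x,y)$. Distinct tuples may have $v(x,y)=\infty$. Hence a valued field interpreted on a quotient of $S$ gives an example, with $v(x,y)$ the value of the difference of the elements represented by $x$ and $y$.

\subsection{Trees}

For finite $A\subseteq\Gamma$ we define \emph{$A$-trees} by induction. An $\emptyset$-tree is a one-element subset of $S$. If $\gamma=\min A$, an $A$-tree is a union $P_0\cup P_1$ of two $(A\setminus\{\gamma\})$-trees such that $v(x_0,x_1)=\gamma$ for some, and hence all, $x_0\in P_0$ and $x_1\in P_1$.

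The following facts are immediate by induction. An $A$-tree $P$ has $2^{|A|}$ elements and contains a $B$-tree for every $B\subseteq A$. For each $y\in P$ we have
\[
\set{v(x,y)}{x\in P\setminus\{y\}}=A.
\]
Finally, for every finite $A$, every point of $S$ lies in an $A$-tree.

The next lemma is a Sauer--Shelah type estimate for trees, essentially from \cite{pst}.

\begin{lem}\label{count}
Let $P$ be an $A$-tree, $Q\subseteq P$ and $W\subseteq A$. The proportion of sets $B\subseteq W$ for which $Q$ contains a $B$-tree is at least $|Q|/|P|$.
\end{lem}

\begin{proof}
Let $\cF(Q)$ be the set of all $B\subseteq A$ for which $Q$ contains a $B$-tree. We first show $|\cF(Q)|\ge|Q|$ by induction on $|A|$. This is clear for $A=\emptyset$. Otherwise let $\gamma=\min A$, write $P=P_0\cup P_1$ as in the definition, and put $Q_e=Q\cap P_e$. Then $\cF(Q)$ contains $\cF(Q_0)\cup\cF(Q_1)$. It also contains $B\cup\{\gamma\}$ for each $B\in\cF(Q_0)\cap\cF(Q_1)$. Thus
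\[
|\cF(Q)|\ge|\cF(Q_0)|+|\cF(Q_1)|\ge|Q|.
\]

Since $\cF(Q)$ is closed under subsets, the map $B\mapsto B\cap W$ sends it into itself. The fibers of this map have size at most $2^{|A|-|W|}$, so its image has at least $2^{|W|}|Q|/|P|$ elements.
\end{proof}

For $0\le i\le d$, say that a finite $A\subseteq\Gamma$ is \emph{$i$-realized} if there is an $A$-tree whose points all have the same first $i$ coordinates. A subset of an $i$-realized set is $i$-realized. Every finite set is $0$-realized, and only the empty set is $d$-realized. We will examine what can be lost in passing from $i$ to $i+1$.

\subsection{Curves}

By a \emph{family of curves} we mean a definable partial function $f(a;\bar z)$ with values in $\Gamma$, where $a$ is a single variable ranging over $M$. Its \emph{curves} are the images $f(M;\bar c)\subseteq\Gamma$. Finitely many families can be merged into one by adding parameter variables.

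\begin{defn}\label{carry}
A family of curves $f$ \emph{carries} a finite set $B\subseteq\Gamma$ if there are a $B$-tree $P$ and, for each $x\in P$, an element $a_x\in M$ and a tuple $\bar c_x$, such that
\[
f(a_x;\bar c_y)=v(x,y)\quad\text{for all distinct }x,y\in P.
\]

A collection $\cW$ of finite subsets of $\Gamma$ is \emph{evasive} if the following holds for every family of curves $f$ and every $\delta>0$: for all $W\in\cW$ of sufficiently large size, $f$ carries fewer than $\delta\,2^{|W|}$ subsets of $W$.
\end{defn}

If $f$ carries $B$, then $B$ lies on a single curve, namely $f(M;\bar c_y)$ for any $y\in P$.

We write $W>W'$ when every element of $W$ is greater than every element of $W'$. The following proposition is the key step.

\begin{prop}\label{key}
Let $\cW$ be evasive and $i<d$. There are positive integers $n_1,n_2,\ldots$ with the following property. Suppose that $W_1>\cdots>W_k$ belong to $\cW$, that $|W_j|=n_j$ for each $j$, and that $W_1\cup\cdots\cup W_k$ is $i$-realized. Then there are $\gamma_j\in W_j$ such that $\{\gamma_1,\ldots,\gamma_k\}$ is $(i+1)$-realized.
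\end{prop}

\begin{proof}
Write $x\approx x'$ if $x$ and $x'$ have the same first $i+1$ coordinates. For $Y\subseteq S$ and $\gamma\in\Gamma$, put
\[
Y[\gamma]=\set{x\in Y}{v(x,x')=\gamma\text{ for some }x'\in Y\text{ with }x'\approx x}.
\]
If $\gamma_1>\cdots>\gamma_j$ and $x\in S[\gamma_1]\cdots[\gamma_j]$, then $x$ lies in a $\{\gamma_1,\ldots,\gamma_j\}$-tree contained in its $\approx$-class. This follows by induction on $j$: take the union of the trees already obtained for $x$ and for its witness $x'$. So it suffices to choose $\gamma_j\in W_j$ with $S[\gamma_1]\cdots[\gamma_k]\neq\emptyset$.

For each $j\ge0$, define a family of curves $f_j$ by letting $f_j(a;\gamma_1,\ldots,\gamma_j,y)$ be
\[
\max\set{v(y,z)}{z\in S[\gamma_1]\cdots[\gamma_j],\ (z_1,\ldots,z_{i+1})=(y_1,\ldots,y_i,a)},
\]
whenever this maximum exists and is not $\infty$. Here $\gamma_1,\ldots,\gamma_j$ and $y$ are parameter variables, so the family depends only on $i$ and $j$.

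Put $\delta_0=1$. Given $\delta_{j-1}$, use evasiveness to choose $n_j\ge1$ such that $f_{j-1}$ carries fewer than $\frac12\delta_{j-1}2^{n_j}$ subsets of any $W\in\cW$ of size $n_j$. Then put $\delta_j=\delta_{j-1}/(2n_j)$.

Now let $W_1,\ldots,W_k$ be as in the statement. Let $P$ be a $(W_1\cup\cdots\cup W_k)$-tree whose points have the same first $i$ coordinates. We choose $\gamma_j\in W_j$ successively so that
\[
|P\cap S[\gamma_1]\cdots[\gamma_j]|\ge\delta_j|P|.
\]
Suppose that $\gamma_1,\ldots,\gamma_{j-1}$ have been chosen, and let $Y=S[\gamma_1]\cdots[\gamma_{j-1}]$. If no element of $W_j$ can serve as $\gamma_j$, then
\[
Q=(P\cap Y)\setminus\bigcup_{\gamma\in W_j}Y[\gamma]
\]
has at least $(\delta_{j-1}-n_j\delta_j)|P|=\frac12\delta_{j-1}|P|$ elements.

Consider $x,y\in Q$ with $\gamma=v(x,y)\in W_j$. If some $z\in Y$ with $z\approx x$ had $v(y,z)>\gamma$, then $v(x,z)=\gamma$, and so $x\in Y[\gamma]$. This is false. Since $x$ and $y$ have the same first $i$ coordinates, it follows that
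\[
f_{j-1}(x_{i+1};\gamma_1,\ldots,\gamma_{j-1},y)=v(x,y),
\]
the maximum being attained at $z=x$. Thus $f_{j-1}$ carries every $B\subseteq W_j$ for which $Q$ contains a $B$-tree. By Lemma \ref{count} there are at least $\frac12\delta_{j-1}2^{n_j}$ such sets, contrary to the choice of $n_j$. Hence $\gamma_j$ exists, and since $\delta_k>0$ we are done.
\end{proof}

\section{Value groups}\label{valsect}

We keep $S\subseteq M^d$, $v$ and $\Gamma$ as in the previous section, and apply Proposition \ref{key} to two different evasive collections.

\subsection{Local convex orderability}

Fix a partition of $\Gamma$ into finitely many definable sets, which we call \emph{colors}. A \emph{color change} in a finite $B\subseteq\Gamma$ is a pair of consecutive elements of $B$ with different colors. The next proof adapts the argument of \cite[Lemma 4.7]{fg}.

\begin{lem}\label{changes}
Suppose that $\fM$ is locally convexly orderable. For each family of curves $f$ there is $N<\omega$ such that every set carried by $f$ has at most $N$ color changes.
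\end{lem}

\begin{proof}
Fix a color $D$. Choose $\unlhd$ and $k_D$ so that every set $\set{a\in M}{f(a;\bar c)\in D}$ is a union of at most $k_D$ $\unlhd$-convex sets. Let $f$ carry $B=\{\gamma_1<\cdots<\gamma_r\}$, with $P$, $a_x$ and $\bar c_x$ as in Definition \ref{carry}.

We claim that there are $y,x^1,\ld,x^r\in P$ with $v(x^t,y)=\gamma_t$ for all $t$ and $a_{x^1}\unlhd\cdots\unlhd a_{x^r}$. Choose $x^1\in P$ with $a_{x^1}$ as $\unlhd$-small as possible. Then find $y,x^2,\ldots,x^r$ by induction in the half of $P$ that does not contain $x^1$.

Now $f(a_{x^t};\bar c_y)\in D$ if and only if $\gamma_t\in D$. So $B$ has at most $k_D$ maximal runs of color $D$, and we may take $N=\sum_Dk_D$.
\end{proof}

Let $C$ be a set of colors. Call a finite $A\subseteq\Gamma$ \emph{$(C,n)$-rich} if it has subsets $A_1>\cdots>A_n$, each meeting every color in $C$.

\begin{prop}\label{colors}
Suppose that $\fM$ is locally convexly orderable. If $\Gamma$ has a $(C,n)$-rich subset for every $n$, then $|C|\le d$.
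\end{prop}

\begin{proof}
Let $\cW$ consist of the finite subsets of $\Gamma$ whose elements, in increasing order, alternate between two distinct colors. We check that $\cW$ is evasive. In $W\in\cW$ choose $\lfloor|W|/2\rfloor$ disjoint pairs of consecutive elements. By Lemma \ref{changes}, a subset of $W$ carried by $f$ includes at most $N$ of these pairs. A uniformly random subset includes each pair independently with probability $1/4$. So the proportion of subsets carried by $f$ tends to $0$ as $|W|$ grows, uniformly in $W$.

Say that a set $C'$ of colors \emph{survives to $i$} if for every $n$ some $(C',n)$-rich set is $i$-realized. We claim that if $C'$ survives to $i<d$ and $|C'|\ge2$, then $C'\setminus\{D\}$ survives to $i+1$ for some $D\in C'$.

Let $n_1,n_2,\ldots$ be given by Proposition \ref{key}, and fix $n$. Make a list consisting of $n|C'|$ rounds, in each of which every two-element subset of $C'$ appears once. Let $k$ be the length of the list. Inside a sufficiently rich $i$-realized set we can find $W_1>\cdots>W_k$ such that $W_j$ has size $n_j$ and alternates between the $j$th pair of colors. The proposition gives $\gamma_j\in W_j$ forming an $(i+1)$-realized set.

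The elements chosen during one round meet at least one color from every pair, so they miss at most one color in $C'$. By the pigeonhole principle, $\{\gamma_1,\ldots,\gamma_k\}$ is $(C'\setminus\{D\},n)$-rich for some $D\in C'$. The same $D$ occurs for infinitely many $n$, which proves the claim.

By hypothesis, $C$ survives to $0$. If $|C|>d$, then $d$ applications of the claim give a nonempty set of colors surviving to $d$. This is impossible, since only $\emptyset$ is $d$-realized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainval}(1)]
Suppose that $p$ is prime and that $\gamma\in\Gamma\setminus p\Gamma$ is positive. Use the $d+1$ colors $p^j\Gamma\setminus p^{j+1}\Gamma$ for $j<d$, and $p^d\Gamma$. For $j\le d$ and all $r<\omega$, the element $p^j(1+pr)\gamma$ has the $j$th color. So every color is cofinal among the positive multiples of $\gamma$, contradicting Proposition \ref{colors}.
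\end{proof}

\subsection{Covering by curves}

The next consequence of Proposition \ref{key} needs no assumption on $\fM$.

\begin{prop}\label{nogeneric}
For every infinite $\Lambda\subseteq\Gamma$ there is a family of curves $f$ such that, for each $n$, some curve of $f$ contains $n$ elements of $\Lambda$.
\end{prop}

\begin{proof}
Suppose not. Then each family of curves carries only subsets of $\Lambda$ of bounded size, so the collection of all finite subsets of $\Lambda$ is evasive. By Proposition \ref{key}, if $i<d$ and $\Lambda$ has arbitrarily large $i$-realized subsets, then it has arbitrarily large $(i+1)$-realized subsets. Starting from $i=0$, we reach a contradiction at $i=d$.
\end{proof}

Under NIP we can make this uniform by using the $(p,q)$-theorem, much as Chernikov and Simon do for honest definitions in \cite{cs}.

\begin{prop}[Matou\v{s}ek \cite{mat}]\label{pq}
Let $\cF$ be a family of nonempty sets of finite VC-dimension. There is $q$ such that, for each $p\ge q$, there is $k$ with the following property. If $\cG\subseteq\cF$ is finite, and among any $p$ members of $\cG$ some $q$ have a common point, then some set of at most $k$ points meets every member of $\cG$.
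\end{prop}

The following theorem includes Theorem \ref{mainval}(2).

\begin{thm}\label{cover}
Suppose that $\fM$ is NIP. There are a family of curves $g$ and $k<\omega$ such that every finite subset of $\Gamma$ is covered by $k$ curves of $g$. The same $g$ and $k$ work in every elementary extension of $\fM$.
\end{thm}

\begin{proof}
Name the parameters defining $S$, $v$ and $\Gamma$. We consider only $\emptyset$-definable families of curves that include all constant functions; every family is contained in one of these. For such a family the conclusion is expressed by first-order sentences, so we may work in a saturated model.

Given a family $f$, the nonempty sets $\set{\bar c}{\gamma\in f(M;\bar c)}$, for $\gamma\in\Gamma$, form a family of finite VC-dimension. Let $q_f$ be given by Proposition \ref{pq}. Thus, for any $\Lambda\subseteq\Gamma$ and $p\ge q_f$:
\begin{itemize}
\item[($*$)] If among any $p$ elements of $\Lambda$ some $q_f$ lie on a curve of $f$, then the finite subsets of $\Lambda$ are covered by a bounded number of curves of $f$.
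\end{itemize}

Let $(\gamma_t)_{t<\omega}$ be an indiscernible sequence of distinct elements of $\Gamma$. By Proposition \ref{nogeneric} and indiscernibility, there is a family $f$ such that the first $q_f$ terms lie on a curve of $f$. By compactness, finitely many families $g_1,\ldots,g_r$ suffice for all such sequences. Merge them into one family $g$.

Given any such sequence, there is $s$ such that every $q_{g_s}$ of its terms lie on a curve of $g_s$. By ($*$), its finite subsets are covered by boundedly many curves of $g_s$. In particular, some $q_g$ of its terms lie on one curve of $g$.

It follows that there is $p\ge q_g$ such that among any $p$ elements of $\Gamma$ some $q_g$ lie on a curve of $g$. For otherwise Ramsey's theorem and compactness would give an indiscernible sequence of distinct elements with no $q_g$ terms on a curve of $g$. Now apply ($*$) to $g$ and $\Lambda=\Gamma$.
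\end{proof}

\begin{cor}\label{rank}
Suppose that $\fM$ has finite dp-rank $n$. Then $\Gamma$, with all the structure induced from $\fM$, has dp-rank at most $n$.
\end{cor}

\begin{proof}
Work in a saturated model. A pattern showing that $\Gamma$ has dp-rank at least $n+1$ is witnessed by countably many elements of $\Gamma$. By Theorem \ref{cover} and saturation, they lie in a finite union of curves. But such a union has dp-rank at most $n$.
\end{proof}

\begin{cor}\label{groups}
Let $\Gamma$ be the value group of a valued field interpretable in $\fM$, and let $p$ be prime.
\begin{enumerate}
\item If $\fM$ is dp-minimal, then $\Gamma/p\Gamma$ is finite.
\item If $\fM$ is dp-small, then $\Gamma=p\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\fM$ is sufficiently saturated and $\Gamma\ne p\Gamma$. Given countably many cosets of $p^j\Gamma$, for various $j$, there is a bounded interval meeting all of them. Translating it by elements of $\bigcap_jp^j\Gamma$, we get pairwise disjoint intervals $I_\alpha$, for $\alpha<(2^{\aleph_0})^+$, each meeting all the given cosets.

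If $\Gamma/p\Gamma$ is infinite, then these intervals, together with countably many cosets of $p\Gamma$, show that $\Gamma$ has dp-rank at least $2$. So (1) follows from Corollary \ref{rank}.

For (2), the sets $D_j=p^j\Gamma\setminus p^{j+1}\Gamma$ are pairwise disjoint, and each contains a coset of $p^{j+1}\Gamma$. Choose the intervals accordingly and pick $\gamma_{\alpha,j}\in I_\alpha\cap D_j$. By Theorem \ref{cover} and saturation, all these elements lie on finitely many curves $C_1,\ldots,C_k$. Say $\gamma_{\alpha,j}\in C_{h_\alpha(j)}$. Infinitely many $\alpha$ have the same function $h_\alpha$, and this function is constant on an infinite set. Hence one curve $f(M;\bar c)$ contains $\gamma_{\alpha,j}$ for all $(\alpha,j)$ in a product of two infinite sets. The corresponding formulas $f(x;\bar c)\in D_j$ and $f(x;\bar c)\in I_\alpha$ contradict dp-smallness.
\end{proof}

\section{Fields}\label{fieldsect}

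Call a valuation $v$, possibly trivial, \emph{standard} if it satisfies these conditions:
\begin{itemize}
\item it is henselian and defectless;
\item its residue field is algebraically closed, real closed, or elementarily equivalent to a finite extension of some $\mathbb{Q}_p$;
\item if the residue characteristic is $p>0$, then every value $\gamma$ with $|\gamma|\le v(p)$ is divisible by $p$ (where $v(p)=\infty$ in characteristic $p$).
\end{itemize}
We use Johnson's classification in the following form. Its reduction to Shelah's conjecture is due to Halevi, Hasson and Jahnke \cite{hhj}.

\begin{prop}[Johnson \cite{j1,j2}]\label{johnson}
\leavevmode
\begin{enumerate}
\item An infinite pure field has finite dp-rank if and only if it is elementarily equivalent to a field with a standard valuation whose value group has finite dp-rank.
\item A field with a standard valuation is dp-minimal if the value group $\Gamma$ has $\Gamma/\ell\Gamma$ finite for every prime $\ell$.
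\item Every valued field of finite dp-rank is henselian.
\end{enumerate}
\end{prop}

The valuation in (1) need not be definable. To apply Section \ref{valsect} we need definable coarsenings of it, and these come from the familiar method of defining balls by $\ell$th powers. For a prime $\ell$ and an element $a$ of a field $K$, put
\[
B_a=\set{x\in K}{x^\ell+a\text{ is not an $\ell$th power}},\qquad
\cO_a=\set{y\in K}{yB_a\subseteq B_a}.
\]

\begin{lem}\label{define}
Let $(K,v)$ be henselian with value group $\Gamma$, and suppose that every $\gamma\in\Gamma$ with $0\le\gamma\le v(\ell)$ lies in $\ell\Gamma$. If $2\le m<\omega$ and $|\Gamma/\ell\Gamma|\ge m$, then for some $a\in K$ the set $\cO_a$ is a valuation ring whose value group $\Gamma_a$ satisfies $|\Gamma_a/\ell\Gamma_a|\ge m$.
\end{lem}

\begin{proof}
Since $\Gamma\neq\ell\Gamma$, the hypothesis forces $v(\ell)\ne\infty$. Note that $[0,2v(\ell)]\subseteq\ell\Gamma$. Let $a\in K^\times$ satisfy $v(a)\notin\ell\Gamma$.

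If $\ell v(x)>v(a)$, then $x^\ell+a$ has value $v(a)$ and is not an $\ell$th power. If $\ell v(x)<v(a)$, then $v(a/x^\ell)$ is positive and not in $\ell\Gamma$, so it exceeds $2v(\ell)$. By Hensel's lemma, $1+a/x^\ell$ is then an $\ell$th power. Therefore
\[
B_a=\set{x\in K}{\ell v(x)>v(a)}.
\]
It follows that $\cO_a$ is a ring containing the valuation ring of $v$. So it is a valuation ring, with value group $\Gamma/\Delta_a$. Here $\Delta_a$ is the convex subgroup of all $\delta$ such that translation by $\delta$ preserves $U=\set{\gamma}{\ell\gamma>v(a)}$.

Moreover, $v(a)\notin\ell\Gamma+\Delta_a$. For suppose that $v(a)=\ell\gamma+\delta$ with $\delta\in\Delta_a$. Then $\delta\ne0$, so $\gamma+|\delta|\in U$ and $\gamma-|\delta|\notin U$, although $2|\delta|\in\Delta_a$.

Now choose $b_1,\ldots,b_m\in K^\times$ with values pairwise incongruent modulo $\ell\Gamma$. Among the quotients $b_s/b_t$ with $s\neq t$, take $a$ with $\Delta_a$ least. By the previous paragraph, the values $v(b_s)$ remain pairwise incongruent modulo $\ell\Gamma+\Delta_a$.
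\end{proof}

For fixed $\ell$ and $m$, the conclusion of Lemma \ref{define} is a sentence in the language of rings.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\fM$ is $\aleph_0$-saturated. In every case $\fM$ is dp-minimal, so $K$ has finite dp-rank. Choose $K'\equiv K$ with a standard valuation $v$, and let $\Gamma$ be its value group.

Suppose that $\Gamma/\ell\Gamma$ is infinite for some prime $\ell$. Then the conclusion of Lemma \ref{define} holds in $K'$, and so in $K$, for every $m$. By saturation, $K$ has a definable valuation ring $\cO_a$ with $\Gamma_a/\ell\Gamma_a$ infinite. This contradicts Corollary \ref{groups}(1). Hence $K$ is dp-minimal by Proposition \ref{johnson}(2), which proves (2).

Under the hypotheses of (1), every definable valuation on $K$ has divisible value group, by Theorem \ref{mainval}(1) or Corollary \ref{groups}(2). So the conclusion of Lemma \ref{define} with $m=2$ fails in $K$, and hence in $K'$, for every $\ell$. Thus $\Gamma$ is divisible.

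Suppose that the residue field of $v$ is elementarily equivalent to a finite extension of $\mathbb{Q}_p$. Composing $v$ with the $p$-adic valuation gives a henselian valuation on $K'$ whose value group has a least positive element. Lemma \ref{define} applies to this valuation with any $\ell\ne p$, again a contradiction.

So the residue field is algebraically closed or real closed. As $v$ is henselian and defectless and $\Gamma$ is divisible, the degree of any finite extension of $K'$ equals its residue degree, which is at most $2$. By the Artin--Schreier theorem, $K'$ is algebraically closed or real closed, and hence so is $K$.
\end{proof}

Algebraically closed and real closed fields are VC-minimal. So a pure field is interpretable in some VC-minimal theory exactly when it is VC-minimal, and likewise for dp-minimality. The theorem also settles several related cases.

\begin{cor}
Let $\Th(\fM)$ be as in Theorem \ref{main}(1).
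\begin{enumerate}
\item An infinite valued field interpretable in $\fM$ is either algebraically closed, or real closed with a convex valuation ring.
\item An infinite noncommutative division ring interpretable in $\fM$ is the ring of quaternions over a real closed field.
\item If $\Th(\fM)$ is weakly o-minimal, then every infinite field interpretable in $\fM$ is real closed or algebraically closed of characteristic $0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the valuation is henselian by Proposition \ref{johnson}(3), and a henselian valuation ring is convex in every field ordering. For (2), a division ring of finite dp-rank is finite-dimensional over its center \cite{hp}. Apply Theorem \ref{main} to the center and use the theorem of Frobenius. For (3), weakly o-minimal theories are distal \cite[Chapter 9]{sim}, and distal theories interpret no infinite field of positive characteristic \cite{cst}.
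\end{proof}

Theorem \ref{main} concerns the pure field. With its induced structure $K$ need not be dp-minimal, as the interpretation of $\mathbb{C}$ in $\mathbb{R}$ shows. Our method controls the induced structure on value groups but not on residue fields, and it leaves the following unanswered.

\begin{ques}
Let $K$ be an infinite field interpretable in a weakly o-minimal theory. Is $K$ a finite extension of a definable subfield of dp-rank $1$?
\end{ques}

\section{Ordered groups}\label{groupsect}

A convexly orderable ordered group is divisible \cite[Theorem 3.1]{fg}. Unlike the results on fields, this does not extend to interpretable groups.

\begin{thm}\label{example}
For each prime $p$, there is a VC-minimal theory interpreting an ordered abelian group $G$ with $G/pG$ infinite. In particular, $G$ is neither divisible nor dp-minimal.
\end{thm}

Let $B\subseteq\mathbb{R}$ be a free $\mathbb{Z}_{(p)}$-module of countably infinite rank with $B\cap\mathbb{Q}=0$. Let $G=\mathbb{Q}\oplus B$, ordered as a subgroup of $\mathbb{R}$. Then $G/pG\cong B/pB$ is infinite. Write $\pi\colon G\to B$ for the projection and $G_b=\pi^{-1}(b)$. Let $\fG$ be the two-sorted structure consisting of the ordered group $G$, the \emph{unordered} group $B$, and $\pi$.

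\begin{lem}\label{base}
In any model of $\Th(\fG)$, each definable subset of $B$ is a boolean combination of points and cosets of the groups $p^nB$, and each definable subset of a fiber $G_b$ is a finite union of convex subsets of $G_b$.
\end{lem}

\begin{proof}
Add symbols for $0$, $-$, and all relations $\emptyset$-definable in the pure group $B$. We claim that $\fG$ then eliminates quantifiers. A variable of sort $B$ occurs only in relations on $B$, so such variables can be eliminated.

For a variable $g$ of sort $G$, we may multiply through and consider a conjunction of conditions $ng=t$, $ng<t$ and $ng>t$ with one fixed $n\ge1$, together with a condition $\theta(\pi(g))$ on $B$. If an equation $ng=t$ occurs, substitute $t$ for $ng$ in the other comparisons. Since $\ker\pi$ is divisible, what remains is solvable exactly when $\exists b\,(nb=\pi(t)\wedge\theta(b))$. If no equation occurs, note that $nG_b$ is a coset of $\mathbb{Q}$ for every $b$, and so is dense. The conjunction is then solvable exactly when $\exists b\,\theta(b)$ holds and each lower bound is less than each upper bound. This proves the claim.

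On a fiber $G_b$ the conditions involving $\pi(g)$ are constant, which gives the second assertion. The first follows from the usual quantifier elimination for abelian groups, as $B$ is torsion-free and divisible by all primes other than $p$.
\end{proof}

We now represent the elements of $G$ as distances between points of a new sort. The construction is similar to the use of ultrametrics in \cite{hmmnt}.

For $b\in B$, let $X_b$ be the set of finitely supported functions $G_b\to\mathbb{Q}$. For distinct $x,y\in X_b$, let $v(x,y)$ be the least $\gamma$ at which they differ, and put $x<y$ if $x(\gamma)<y(\gamma)$. Put $v(x,x)=\infty$. Let $X$ be the disjoint union of the sets $X_b$, and $\rho\colon X\to B$ the natural map. Expand $\fG$ by $X$, $\rho$, $v$ and $<$. Points in different fibers of $\rho$ are incomparable, and $v$ is undefined on such pairs.

\begin{lem}\label{fibers}
In any model of the theory of this expansion, each definable subset of $X$ agrees, outside finitely many fibers, with $\rho^{-1}(Z)$ for a $\fG$-definable $Z\subseteq B$. Its intersection with each fiber is a finite union of convex sets.
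\end{lem}

\begin{proof}
In every model, the balls in each $X_b$ are convex. Moreover, the open balls of radius $\gamma$ inside a closed ball of radius $\gamma$ are densely ordered without endpoints.

Consider the finite partial isomorphisms between $\aleph_0$-saturated models whose domains are closed under $\rho$ and $v$ and whose restrictions to the sorts $G$ and $B$ are $\fG$-elementary. We check that they form a back-and-forth system. Elements of $G$ and $B$ can be added by saturation. To add a new $x\in X$, first add $\rho(x)$. If the domain does not meet the fiber of $x$, send $x$ to any point of the corresponding fiber.

Otherwise choose $a$ in the domain with $\gamma=v(x,a)$ maximal, and add $\gamma$. Then $v(x,a')=\min\{\gamma,v(a,a')\}$ for every $a'$ of the domain in this fiber. The point $x$ lies in the closed ball of radius $\gamma$ about $a$, in an open ball of radius $\gamma$ that misses the domain. By density there is an open ball in the corresponding position on the other side, and we send $x$ to any point of it.

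Thus every formula in $x$ is equivalent to a boolean combination of conditions $x<a$, $x=a$, and $\fG$-formulas in $\rho(x)$ and the values $v(x,a)$, where $a$ ranges over finitely many parameters. Outside the fibers of these parameters, only $\rho(x)$ matters.

Now consider a fiber containing the parameters $a_1,\ldots,a_r$. For each $j$, the set where $v(x,a_j)$ is maximal is given by the conditions $v(x,a_s)\le v(a_s,a_j)$ for $s\le r$. On this set each $v(x,a_s)$ is a definable function of $v(x,a_j)$. So within the fiber our set is a boolean combination of conditions $x<a_j$, $x=a_j$ and $v(x,a_j)\in Z'$, with $Z'\subseteq G_b$ definable in $\fG$. The function $v(x,a_j)$ is monotone on each side of $a_j$, so Lemma \ref{base} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\fX$ be the one-sorted structure induced on $X$. It interprets the ordered group $G$ on the pairs of distinct points in a common fiber, by means of $v$. Let $\Psi$ consist of the formulas
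\[
\rho(x)-\rho(y)\in p^nB\qquad\text{and}\qquad
\rho(x)=\rho(y)\wedge\exists x'\,\bigl(x\le x'\wedge\phi(x';\bar z)\bigr),
\]
for all $n<\omega$ and all formulas $\phi$. Their instances are the preimages of cosets of the groups $p^nB$, and the definable initial segments of fibers, including whole fibers. Any two of these sets are nested or disjoint. By Lemmas \ref{base} and \ref{fibers}, every definable subset of $X$ is a boolean combination of them. So $\Th(\fX)$ is VC-minimal.

Finally, $G$ is not dp-minimal, since $pG$ has infinitely many cosets and each is dense.
\end{proof}

The group $G$ has finite dp-rank, being interpretable in a dp-minimal structure. By Proposition \ref{johnson}(1), so does the Hahn field $\mathbb{C}((t^G))$. Nevertheless, by Lemma \ref{define} and Corollary \ref{groups}(1), this field is not interpretable in any dp-minimal structure, even though its value group and its residue field are each interpretable in a VC-minimal one.

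\end{document}
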